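\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\newtheorem*{rmk*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Rone}{\textup{(R$_1$)}}
\newcommand{\ca}{\textup{(a)}}
\newcommand{\cb}{\textup{(b)}}
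\newcommand{\cbp}{\textup{(b$'$)}}
\newcommand{\cc}{\textup{(c)}}

\title[Local characterizations of perinormality]{Perinormality -- local characterizations and polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Epstein and Shapiro showed that a universally catenary domain is perinormal exactly when none of its prime localizations has a proper overring with the same ordered spectrum. We prove this for every domain with the descending chain condition on primes, hence for all Noetherian and all finite-dimensional domains, and also for every polynomial ring over a domain. We then construct a domain for which it is false. Along the way we settle their question on polynomial extensions: perinormality always ascends from $R$ to $R[X]$, and it descends when $R$ is Noetherian. It does not descend in general, because $R[X]$ is perinormal for every integrally closed domain $R$.
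\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Flat ring extensions satisfy going-down. In \cite{ES}, Epstein and Shapiro studied the domains whose overrings obey the converse. They call a domain $R$ \emph{perinormal} if each local overring that satisfies going-down over $R$ is a localization of $R$. Krull domains are perinormal, and perinormal domains are weakly normal and satisfy \Rone, meaning that their localizations at height one primes are valuation domains. The central result \cite[Theorem 4.7]{ES} states that for a universally catenary (Noetherian) domain $R$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $R$ is perinormal.
\item No $R_\p$, $\p\in\Spec R$, has a proper overring $T$ for which $\Spec T\to\Spec R_\p$ is an order isomorphism.
\item $R$ satisfies \Rone, and no $R_\p$ has a proper \emph{integral} overring of this kind.
\end{enumerate}
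An example of Nagata shows that \cc\ does not imply \ca\ for all Noetherian domains \cite[Example 4.9]{ES}. That ring does not satisfy \cb, however, so one is left with a basic question:
\begin{itemize}
\item For which domains are \ca\ and \cb\ equivalent? Is any hypothesis needed?
\end{itemize}

The closest earlier result that we know is due to Dumitrescu and Rani \cite[Theorems 24 and 27]{DR-zero}. They keep the Noetherian hypothesis, assume in place of universal catenarity that $R_{P\cap R}$ is a DVR for each height one prime $P$ of the integral closure, and allow zero-divisors. Klawa \cite{Kl} gave a graded version for universally catenary domains. We show that both catenarity and the Noetherian property can be dropped: it is enough that a certain set of primes satisfy the descending chain condition. We also show that some hypothesis is needed, by constructing a domain that satisfies \cb\ and \cc\ but not \ca.

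The same ideas answer \cite[Question 3]{ES}, which asks whether the perinormality of either of $R$ and $R[X]$ implies that of the other. The partial answers of McCrady and Weston \cite{MW} and of Dumitrescu and Rani \cite{DR-poly} concern special Noetherian domains (see the summary in \cite{Kl}). For instance, descent was known for universally catenary domains of dimension at most two \cite[Proposition 4.4]{MW}, and under hypotheses on the conductor of the integral closure \cite[Theorem 1.1]{DR-poly}. We prove ascent for all domains and descent for all Noetherian domains, and we show that descent fails already for a one-dimensional domain.

We proceed as follows. Section~\ref{sec:prelim} introduces \emph{punctual} overrings, which alter a local domain only at its closed point. Section~\ref{sec:local} contains the characterization under a chain condition (Theorem~\ref{thm:dcc}). It also contains a form of \cc\ that is valid for all Noetherian domains (Corollary~\ref{cor:noeth}). Polynomial rings are treated in Section~\ref{sec:poly}, in Theorems~\ref{thm:poly} and~\ref{thm:descent}. Section~\ref{sec:counter} is occupied by the counterexample (Theorem~\ref{thm:counter}), and Section~\ref{sec:Q} records two questions.

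\medskip
\noindent\textbf{Conventions:} Rings are commutative and unital, and local rings need not be Noetherian. We write $R'$ for the integral closure of a domain $R$, and $\kappa(\p)$ for the residue field at a prime $\p$. If $(R,\m)$ is a local domain, then $R(X):=R[X]_{\m[X]}$; recall that $R(X)\cap\Frac R=R$.

\section{Punctual overrings}\label{sec:prelim}

We use the following facts freely. An extension $R\subseteq S$ satisfies going-down if and only if $\Spec S_Q\to\Spec R_{Q\cap R}$ is onto for all $Q\in\Spec S$. A valuation domain is not dominated by any proper local overring. Localizations of perinormal domains are perinormal, and so are Krull domains \cite[Proposition 2.5 and Theorem 3.10]{ES}. Finally, if $R$ is a Noetherian local domain, then $R'$ is a Krull domain with finitely many maximal ideals, by the Mori--Nagata theorem \cite[(33.10)]{Nag}.

\begin{defn}
An extension of domains $R\subseteq T$ is \emph{isospectral} if $\Spec T\to\Spec R$ is an order isomorphism. (The fraction fields are allowed to differ.)

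An overring $T$ of a local domain $(R,\m)$ is \emph{punctual} if $T$ is local with maximal ideal $\sqrt{\m T}$, and $T\subseteq R_\q$ for every nonmaximal prime $\q$ of $R$.
\end{defn}

\begin{lemma}\label{lem:punctual}
A punctual overring $T$ of $(R,\m)$ is isospectral, and $T_Q=R_{Q\cap R}$ for every nonmaximal prime $Q$ of $T$.
\end{lemma}

\begin{proof}
The maximal ideal of $T$ is the only prime over $\m$, and it contains all other primes. For $\q\neq\m$ we have $T_{R\setminus\q}=R_\q$. Hence exactly one prime $Q$ lies over $\q$, we have $T_Q=R_\q$, and $Q$ contains every prime whose contraction is contained in $\q$.
\end{proof}

To conditions \ca, \cb\ and \cc\ on a domain $R$, we add one more:
\begin{enumerate}
\item[\cbp] No $R_\p$, $\p\in\Spec R$, has a proper punctual overring.
\end{enumerate}
The first implication below is already in \cite[proof of Theorem 4.7]{ES}.

\begin{prop}\label{pr:easy}
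For any domain, \ca\ $\Rightarrow$ \cb\ $\Rightarrow$ \cbp.
\end{prop}

\begin{proof}
An isospectral overring of $R_\p$ is local, dominates $R_\p$, and satisfies going-down over $R$. If it is a localization of $R$, it must therefore be $R_\p$. The second implication follows from Lemma~\ref{lem:punctual}.
\end{proof}

We will build local rings by means of the following standard pullback.

\begin{lemma}\label{lem:pullback}
Let $A\subseteq C$ be domains. Let $J$ be an ideal of $C$ such that $J\cap A$ is a maximal ideal of $A$ and $1+J$ consists of units of $C$. Put $T=A+J$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $T$ is local with maximal ideal $J$.
\item Contraction is a bijection from the primes of $C$ not containing $J$ to the nonmaximal primes of $T$, and corresponding localizations are equal.
\item If $\fa\subseteq J$ is a subset with $J\subseteq\sqrt{\fa C}$, then $J=\sqrt{\fa T}$.
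\end{enumerate}
\end{lemma}

\begin{proof}
The ring $T/J$ is a field, and $(1+j)^{-1}=1-j(1+j)^{-1}\in T$ for $j\in J$. This gives (1). Part (2) holds because $T[1/j]=C[1/j]$ for $0\neq j\in J$. For (3), if $j\in J$ and $j^e\in\fa C$, then $j^{e+1}\in\fa J\subseteq\fa T$.
\end{proof}

\section{Local characterizations under a chain condition}\label{sec:local}

Let $R$ be a domain. Let $\cA(R)$ be the set of primes $\p$ such that $\p$ is minimal over $(R:_Rx)$ for some $x\in\Frac R$ and $R_\p$ is not a valuation domain. Thus $\cA(R)$ is a subset of the associated primes of principal ideals studied by Brewer and Heinzer \cite{BH}.

\begin{thm}\label{thm:dcc}
Let $R$ be a domain such that $\cA(R)$ satisfies the descending chain condition $($e.g.\ a Noetherian domain, or a domain whose primes have finite height$)$. Then \ca, \cb\ and \cbp\ are equivalent.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:easy}, it suffices to assume that $R$ is not perinormal and to find a proper punctual overring of some $R_\p$. Let $S$ be a local going-down overring that is not a localization of $R$. Call $Q\in\Spec S$ \emph{bad} if $S_Q\neq R_{Q\cap R}$. The maximal ideal of $S$ is bad.

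We claim that each bad prime $Q$ contains a bad prime whose contraction is in $\cA(R)$. Choose $x\in S_Q\setminus R_{Q\cap R}$, and a prime $\p\subseteq Q\cap R$ minimal over $(R:_Rx)$. By going-down, some prime $P\subseteq Q$ lies over $\p$. Then $x\in S_P\setminus R_\p$, so $P$ is bad. Since $S_P$ properly dominates $R_\p$, the latter is not a valuation domain. This proves the claim.

Now let $\p$ be minimal among the members of $\cA(R)$ that are contractions of bad primes. By the claim, no bad prime lies over a prime $\q\subsetneq\p$. Choose a bad prime $Q$ over $\p$ and a prime $P\subseteq Q$ minimal over $\p S$, and put $T=S_P$. Then $T\supseteq S_Q\supsetneq R_\p$, and the maximal ideal of $T$ is $\sqrt{\p T}$. If $\q\subsetneq\p$, going-down gives a prime $P_1\subseteq P$ over $\q$. As $P_1$ is not bad, $T\subseteq S_{P_1}=R_\q$. Hence $T$ is a proper punctual overring of $R_\p$.
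\end{proof}

\begin{rmk*}
The proof shows in particular that $R$ is perinormal if $\cA(R)=\emptyset$. This is the theorem of Dumitrescu and Rani \cite{DR-note} that P-domains are perinormal.
\end{rmk*}

For Noetherian domains we can again pass to integral overrings. The sufficiency in the next result is \cite[Theorem 24]{DR-zero}, where (i) is a standing hypothesis. The new point is that (i) is necessary.

\begin{cor}\label{cor:noeth}
A Noetherian domain $R$ is perinormal if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_{P\cap R}$ is a DVR for every height one prime $P$ of $R'$, and
\item no $R_\p$ has a proper integral isospectral overring.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (i) and (ii), and let $T$ be a punctual overring of $R_\p$. If $\hgt\p\leq1$, then $R_\p$ is a field or, by (i), a DVR, so $T=R_\p$. If $\hgt\p\geq2$, then by (i) each height one prime of the Krull domain $(R_\p)'$ contracts to a nonmaximal prime of $R_\p$. Hence $T\subseteq(R_\p)'$, and $T=R_\p$ by (ii). By Theorem~\ref{thm:dcc}, $R$ is perinormal.

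Conversely, let $R$ be perinormal. Then (ii) holds, and so does \Rone\ \cite[Proposition 3.2]{ES}. If (i) fails, then after localizing we may assume that $(R,\m)$ is local of dimension at least two and that $R'$ has a maximal ideal $N_0$ of height one. Put
\[
D=\bigcap_{N}R'_N,\qquad C=D\cap\bigcap_{\q\neq\m}R_\q,
\]
where $N$ runs over the maximal ideals of $R'$ of height at least two. If $\q\neq\m$, a prime $Q$ of $R'$ over $\q$ is contained in such an $N$. Thus $R'_Q$ contains $D$ and dominates $R_\q$. It follows that an element of $C$ that is a unit of $D$ is a unit of $C$. This applies to the elements of $1+\m C$, so by Lemma~\ref{lem:pullback}, $R+\m C$ is a punctual overring of $R$. Hence $\m C=\m$, and therefore $C\subseteq R'$.

Choose $u\in N_0$ outside the other maximal ideals of $R'$. Then $u$ is a unit of $D$, and $N_0$ is the only prime of $R'$ containing $u$. By lying-over, $\m^e\subseteq uR[u]$ for some $e$. Choose $0\neq c\in R$ with $cR[u]\subseteq R$. For every $i\geq1$ we have $\m^{ei}cu^{-i}\subseteq R$, so $cu^{-i}\in C$. But for large $i$ this element is not in the DVR $R'_{N_0}$, a contradiction.
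\end{proof}

\section{Polynomial rings}\label{sec:poly}

For polynomial rings no chain condition is needed. The reason is that the primes of $R[X]$ lying over zero place strong restrictions on a going-down overring. Throughout this section, $R$ is a domain with fraction field $K$.

\begin{lemma}\label{lem:uppers}
Let $(S,\n)$ be a local going-down overring of $R[X]$. For each $s\in S$ there is some $g\in R[X]\setminus\n$ with $gs\in K[X]$.
\end{lemma}

\begin{proof}
Let $W=R[X]\setminus\n$. Each localization of $K[X]_W$ at a prime is a valuation domain of the form $R[X]_P$ with $P\subseteq\n$. By going-down it is dominated by a localization of $S$, so it contains $S$. Intersecting, we get $S\subseteq K[X]_W$.
\end{proof}

Recall \emph{Kronecker's theorem}: if $u,h\in K[X]$ and $uh\in R[X]$, then the product of any coefficient of $u$ with any coefficient of $h$ is integral over $R$. (It follows from Gauss's lemma, applied in each valuation overring of $R$.)

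\begin{prop}\label{pr:key}
Suppose $R[X]$ is not perinormal. Then there are a prime $\p$ of $R$ and a proper punctual overring $T$ of $R_\p$ such that $T(X)$ is a punctual overring of $R_\p(X)$. Moreover, $R$ is not integrally closed.
\end{prop}

\begin{proof}
Let $(S,\n)$ be a local going-down overring of $R[X]$ that is not a localization.

\smallskip
\noindent\textbf{Step 1: Localization.} By Lemma~\ref{lem:uppers}, some $f=\sum_{i=0}^rd_iX^i\in S\cap K[X]$ lies outside $R[X]_{\n\cap R[X]}$. The nonzero ideal $\{c\in R\mid cf\in R[X]\}$ is contained in $\n\cap R$. Let $\p\subseteq\n\cap R$ be a prime minimal over this ideal. By going-down, some prime $Q$ of $S$ lies over $\p[X]$. Replacing $R$ by $R_\p$ and $S$ by $S_Q$, we may assume the following:
\begin{itemize}
\item $(R,\m)$ is local with residue field $k$, and $S$ dominates $R(X)$;
\item $f\in S$ and $f\notin R[X]$, but $f\in R_\q[X]$ for all primes $\q\neq\m$.
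\end{itemize}

\smallskip
\noindent\textbf{Step 2: A finite overring.} The elements $X^{r+1}-f$ and $X^{r+2}-f$ of $S$ differ by a unit, so one of them is a unit. Call it $u=\sum u_iX^i$. Lemma~\ref{lem:uppers}, applied to $u^{-1}$, gives $h=\sum h_jX^j\in K[X]$ with
\[
uh\in R[X]\setminus\m[X].
\]
By Kronecker's theorem, $R_1:=R[\,u_ih_j\mid i,j\geq0\,]$ is module-finite over $R$. As $u$ is monic, all $h_j$ lie in $R_1$, and division by $u$ shows that $h\in R_\q[X]$ for $\q\neq\m$. Therefore
\begin{equation}\label{eq:R1}
R_1\subseteq R_\q\quad\text{for all }\q\neq\m.
\end{equation}

The ring $S_1=S[R_1]$ is module-finite over $S$. Let $\fN$ be a maximal ideal of $S_1$, and put $M=\fN\cap R_1$. Then $M$ lies over $\m$, so it is maximal. The primes $M[X]\subseteq\fN\cap R_1[X]$ both lie over $\m[X]$, so they are equal by incomparability. Since $uh$ has a unit coefficient, some $u_ih_j$ is not in $M$. Then $h_ju\in R_1[X]\setminus M[X]$, so $h_ju\notin\fN$. Because $u\in S_1$, this forces $h_j\notin M$. Hence $u$, and with it $f$, has coefficients in $(R_1)_M$. In particular $R_1\neq R$, so $R$ is not integrally closed.

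Let $\Sigma$ be the finite set of all $M$ that arise in this way. Let $C=\bigcap_{M\in\Sigma}(R_1)_M$, the semilocalization of $R_1$ at $\Sigma$, and let $J=\sqrt{\m C}$ be its Jacobson radical. We have shown that $A:=R[d_0,\dots,d_r]\subseteq C$.

\smallskip
\noindent\textbf{Step 3: $J\cap A$ is a maximal ideal of $A$.} For $M\in\Sigma$, embed $R_1/M$ over $k$ in an algebraic closure $\bar k$. Let $\phi_M\colon A\to\bar k$ be the resulting homomorphism, and put $f_M=\sum\phi_M(d_i)X^i$. If $\fN$ lies over $M$, then $S_1/\fN$ contains both $S/\n$ and $(R_1/M)(X)$ as extensions of $k(X)$. So the minimal polynomial of $f_M$ over $k(X)$ is that of the class of $f$ in $S/\n$, and does not depend on $M$.

The extension $\bar k(X)/k(X)$ is normal, and its automorphisms come from automorphisms of $\bar k/k$. Thus any two of the $f_M$, and hence any two of the $\phi_M$, differ by an automorphism of $\bar k/k$. So the $\phi_M$ all have the same kernel. This kernel is maximal and equals $J\cap A$.

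\smallskip
\noindent\textbf{Step 4: The punctual overring.} By Lemma~\ref{lem:pullback}, $T:=A+J$ is local with maximal ideal $J=\sqrt{\m T}$. It follows that the maximal ideal of $T(X)$ is $\sqrt{\m T(X)}$. Also $T\neq R$, since $f\notin R[X]$.

Let $P\subsetneq\m[X]$ be a prime of $R[X]$. By going-down for $R[X]\subseteq S$ and lying-over for $S\subseteq S_1$, some prime of $S_1$ lies over $P$. Its contraction $P_1$ to $R_1[X]$ is contained in $M[X]$ for some $M\in\Sigma$. Since $P\cap R\neq\m$, \eqref{eq:R1} gives $R_1[X]_{P_1}=R[X]_P$. As $(R_1)_M$ dominates $T$, we obtain
\[
T(X)\subseteq R_1[X]_{M[X]}\subseteq R_1[X]_{P_1}=R[X]_P.
\]
Thus $T(X)$ is punctual over $R(X)$. Taking $P=\q[X]$ and intersecting with $K$ gives $T\subseteq R_\q$ for $\q\neq\m$. So $T$ is punctual over $R$.
\end{proof}

\begin{thm}\label{thm:poly}
Let $R$ be any domain.
\begin{enumerate}[label=\textup{(\arabic*)}]
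\item If $R$ is perinormal, or merely satisfies \cbp, then $R[X]$ is perinormal.
\item If $R$ is integrally closed, then $R[X]$ is perinormal.
\item Conditions \ca, \cb\ and \cbp\ are equivalent for the domain $R[X]$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Propositions~\ref{pr:easy} and~\ref{pr:key}. For (3), note that $R_\p(X)=R[X]_{\p[X]}$, and that $T\neq R_\p$ implies $T(X)\neq R_\p(X)$.
\end{proof}

\begin{example}
Let $k$ be a field and $R=k+t\,k(s)[\![t]\!]$, where $s,t$ are indeterminates. This one-dimensional domain is integrally closed and not perinormal \cite[Example 7.1]{ES}. By Theorem~\ref{thm:poly}(2), $R[X]$ is perinormal.
\end{example}

There is no Noetherian example of this kind.

\begin{thm}\label{thm:descent}
A Noetherian domain $R$ is perinormal if and only if $R[X]$ is.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:dcc} and~\ref{thm:poly}, it suffices to show that if $(R,\m,k)$ is Noetherian local and $(T,\n)$ is a punctual overring, then $T(X)$ is punctual over $R(X)$. The condition on the maximal ideal is clear. Let $P\subsetneq\m[X]$ be prime and $\q=P\cap R$. Then $T[X]\subseteq R_\q[X]\subseteq R[X]_P$. It remains to show that each $g\in T[X]\setminus\n[X]$ has nonzero image in $\kappa(P)$.

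Let $W$ be a valuation ring of $\kappa(P)$ that dominates $R(X)/PR(X)$. The class of $X$ in the residue field of $W$ is transcendental over $k$. The center $N$ of $W$ on the Krull domain $D=(R/\q)'$ is a nonzero maximal ideal, and $D/N$ is algebraic over $k$.

Suppose $\hgt N=1$. Then $W\cap\kappa(\q)=D_N$. Since the residue field of $W$ is transcendental over that of $D_N$, the extension $\kappa(P)/\kappa(\q)$ is not algebraic. So $P=\q[X]$, and the assertion holds because $g$ has a unit coefficient.

Suppose $\hgt N\geq2$. By incomparability, each height one prime $N_1\subseteq N$ contracts to a nonmaximal prime of $R$. So the image $\bar T$ of $T$ in $\kappa(\q)$ lies in every such $D_{N_1}$, and hence in $D_N$. Moreover $D_N$ dominates $\bar T$, because $\n=\sqrt{\m T}$. Thus $g$ reduces to a nonzero polynomial over $D/N$. As the class of $X$ is transcendental over $D/N$, the image of $g$ is a unit of $W$.
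\end{proof}

\section{Failure of the characterization in general}\label{sec:counter}

We now construct a domain that satisfies \cb\ and is not perinormal. It is an infinite iteration of the $D+M$ construction (cf.\ \cite[\S2]{ES2} for perinormality in such pullbacks), in which two kinds of perinormal layers alternate. A layer of the first kind has no isospectral extension that adds algebraic elements to its fraction field. A layer of the second kind has a going-down extension in which an element of its own fraction field enlarges the residue field.

\begin{prop}\label{pr:even}
Let $k$ be a field of characteristic $0$, let $A$ be the localization of $k[z_1,z_2,\dots]$ at $(z_1,z_2,\dots)$, and let $K=\Frac A$. Then $A$ is perinormal. If $A\subseteq T$ is isospectral, then $T\cap K=A$, and $K$ is algebraically closed in $\Frac T$.
\end{prop}

\begin{proof}
The ring $A$ is a UFD, hence perinormal. Each localization of $A$ at a height one prime is a DVR dominated by a localization of $T$, so it contains $T\cap K$. Thus $T\cap K=A$.

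Let $\theta\in\Frac T$ be algebraic over $K$. Only the zero ideal of $T$ lies over zero, so $\Frac T=T_{A\setminus\{0\}}$, and we may assume $\theta\in T$. The minimal polynomial $h$ of $\theta$ over $K$ has coefficients in $k_1=k(z_1,\dots,z_N)$ for some $N$. Let $k_1(\omega)$ be a splitting field of $h$ over $k_1$, and let $\mu$ be the minimal polynomial of $\omega$ over $k_1$. Put $U_1=z_{N+1}/z_{N+3}$ and $U_2=z_{N+2}/z_{N+3}$, and consider the following localization of $k[z_1,z_2,\dots]$:
\[
\Lambda=k_1[U_1,U_2,z_{N+3}^{\pm1},z_{N+4},\dots].
\]
For $\gamma\in\operatorname{Gal}(k_1(\omega)/k_1)$, let $\q_\gamma$ be the kernel of the map
\[
\Lambda\to k_1(\omega)[z_{N+3}^{\pm1},z_{N+4},\dots],\qquad U_1\mapsto\omega,\quad U_2\mapsto\gamma\omega.
\]
If $g\in\q_\gamma\cap k[z_1,z_2,\dots]$, then the constant term $g(z_1,\dots,z_N,0,0,\dots)$ of its image vanishes, so $g\in(z_1,z_2,\dots)$. Hence $\Lambda_{\q_\gamma}$ is a localization of $A$ at a prime. The primes $\p_i=\mu(U_i)\Lambda$, $i=1,2$, are contained in every $\q_\gamma$. So $\p_1$, $\p_2$ and $\q_\gamma$ determine primes of $A$, and thus primes $P_1$, $P_2$ and $Q_\gamma$ of $T$. Since $T$ is isospectral, $P_1,P_2\subseteq Q_\gamma$ for all $\gamma$.

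The polynomial $h$ splits over the subfield $k_1[U_i]/(\mu(U_i))$ of $\kappa(P_i)$. So there is a polynomial $r_i$ over $k_1$ with $h(r_i(\omega))=0$ and $\theta-r_i(U_i)\in P_iT_{P_i}$. This element lies in $T_{Q_\gamma}$, hence in $P_iT_{Q_\gamma}$. Subtracting, we get
\[
r_1(U_1)-r_2(U_2)\in Q_\gamma T_{Q_\gamma}\cap\Lambda=\q_\gamma.
\]
That is, $r_1(\omega)=\gamma(r_2(\omega))$ for all $\gamma$. So the root $r_2(\omega)$ of $h$ lies in $k_1$. Hence $h$ is linear and $\theta\in K$.
\end{proof}

The second kind of layer needs some preparation. Let $k$ be a countable field of characteristic $0$, and let $k'=k[x]/(y)$ be a finite extension, where $y\in k[x]$ is irreducible. Let $v$ be the $y$-adic valuation on $F=k(x)$, with ring $V=k[x]_{(y)}$. With $a,b$ indeterminates, put
\[
G=V[a,b],\qquad\fo=(y,a,b)G,\qquad M_0=(a,b)F[a,b].
\]
A \emph{far point} is a pair $(M,w)$, where $M$ is a maximal ideal of $F[a,b]$ with $M\cap G\nsubseteq\fo$, and $w$ is a real valuation on $F[a,b]/M$ that extends $v$ and is nonnegative on the image of $G$. Note that $M\neq M_0$. We write $w(f)$ for the value of the class of $f$. The next lemma is an algebraic form of the maximum principle.

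\begin{lemma}\label{lem:far}
Let $\p\subseteq M_0$ be a height one prime of $F[a,b]$, and let $h\in G\setminus M_0$. Then there is a far point $(M,w)$ with $\p\subseteq M$ and $w(h)\leq v(h(0,0))+1$.
\end{lemma}

\begin{proof}
Put $e=v(h(0,0))+1$, and let $\Gamma$ be the integral closure of $G/(\p\cap G)$. It is module-finite over $G$, and is a localization of a two-dimensional affine $k$-domain. We have $h/y^e\notin\Gamma$, since evaluating an integral equation at $a=b=0$ would give $h(0,0)/y^e\in V$. So $h/y^e\notin\Gamma_\q$ for some height one prime $\q$ of $\Gamma$, which must contain $y$. As $\Gamma_\q$ is a DVR, $sy^e\in h\Gamma$ for some $s\in\Gamma\setminus\q$.

The ring $\Gamma/\q$ is a one-dimensional affine $k$-domain. It has infinitely many maximal ideals, of which only finitely many contain $s$ or lie over $\fo$. So there is a maximal ideal $\n\supsetneq\q$ of $\Gamma$ that does neither. By prime avoidance, choose $c\in\n$ outside the primes over $\fo$ and outside the minimal primes of $y\Gamma$. Let $\fr\subseteq\n$ be a minimal prime of $c\Gamma$. Then $\hgt\fr=1$ and $y\notin\fr$, so $\kappa(\fr)$ is a finite extension of $F$. Hence the kernel $M$ of $F[a,b]\to\kappa(\fr)$ is a maximal ideal containing $\p$. If $M\cap G\subseteq\fo$, going-up would put $c$ in a prime over $\fo$. So $M\cap G\nsubseteq\fo$.

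Take a valuation ring of $\kappa(\fr)$ that dominates $\Gamma_\n/\fr\Gamma_\n$. It dominates $V$, so it belongs to a real valuation $w$ extending $v$. Then $w$ is nonnegative on $\Gamma$ and $w(s)=0$, whence $w(h)\leq e$. Now restrict $w$ to $F[a,b]/M$.
\end{proof}

\begin{lemma}\label{lem:E}
There are far points $(M_n,w_n)$, $n\geq1$, a localization $D$ of $F[a,b]$, and a ring $E$ with $G\subseteq E\subseteq D$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the maximal ideals of $D$ are the $M_nD$, $n\geq0$;
\item every prime of $D$ other than $M_0D$ is contained in some $M_nD$ with $n\geq1$;
\item $D=E[1/y]$, and $1+yE$ consists of units of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_0(f)=v(f(0,0))$. As $F[a,b]$ is countable and Noetherian, we may list its nonzero primes as $\p_1,\p_2,\dots$. At stage $n\geq1$ we choose an element $f_n\in G$ and then a far point $(M_n,w_n)$; repetitions are allowed.

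If $\p_n$ is contained in one of $M_0,\dots,M_{n-1}$, let $f_n=1$. Otherwise choose $f_n\in\p_n\cap G$ outside all of these ideals. Put
\[
e_n=2^n\bigl(1+w_0(f_n)\bigr),\qquad e=e_1\cdots e_n,\qquad h=\prod_{j=1}^nf_j^{\,e/e_j}.
\]
Then $w_0(h)$ is an integer less than $e\sum_j2^{-j}<e$. Apply Lemma~\ref{lem:far} to $h$, with $\p=\p_n$ if $\p_n\subsetneq M_0$ and with $\p=(a)$ otherwise. We obtain $(M_n,w_n)$ with $w_n(h)\leq e$, and hence
\[
w_n(f_j)\leq e_j\quad\text{for }j\leq n.
\]
For $n<j$, the value $w_n(f_j)$ is finite by the choice of $f_j$. So for each $j$, the values $w_n(f_j)$, $n\geq0$, are finite and bounded.

Let $D=F[a,b][1/f_1,1/f_2,\dots]$. Every $M_n$ survives in $D$. If $\p_n$ survives, then it lies in one of $M_0,\dots,M_{n-1}$. If $\p_n\subsetneq M_0$, then $\p_n\subseteq M_n$. This proves (1) and (2).

Let $E=\{t\in D\mid w_n(t)\geq0\text{ for all }n\geq0\}$. By boundedness, each $1/f_j$ is in $E[1/y]$, so $D=E[1/y]$. An element of $1+yE$ has value $0$ under every $w_n$. By (1) it is a unit of $D$, and its inverse lies in $E$.
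\end{proof}

\begin{prop}\label{pr:odd}
There is a perinormal local domain $(A,\m)$ with $A=k+\m$, $\m\neq0$, and fraction field $K=k(x,a,b)$, that has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $A\subseteq T$ is isospectral, then the class of any $t\in T\cap K$ in the residue field of $T$ is algebraic over $k$.
\item There is a local domain $B$ that dominates $A$ and satisfies going-down over $A$, such that $[\Frac B:K]=2$, the residue field of $B$ is $k$-isomorphic to $k'$, and $B\cap K$ maps onto this residue field.
\end{enumerate}
\end{prop}

\begin{proof}
In the notation of Lemma~\ref{lem:E}, let $I=(ya,yb)E$ and $A_0=k+I$. The primes of $E$ not containing $I$ correspond to the primes of $D$ other than $M_0D$. So by Lemma~\ref{lem:pullback}, $A_0$ is local, and its localizations at nonmaximal primes are the rings $D_P$ with $P\neq M_0D$.

The union of a chain of punctual overrings is punctual. By Zorn's lemma, $A_0$ has a maximal punctual overring $(A,\m)$. By Lemma~\ref{lem:punctual}, the localizations of $A$ at nonmaximal primes are again the $D_P$ with $P\neq M_0D$. These include the localizations of $D$ at all height one primes, so $A\subseteq D$. For $n\geq1$ put $\q_n=M_nD\cap A$. These are nonmaximal primes, and every nonmaximal prime of $A$ is contained in one of them. Each $\kappa(\q_n)=D/M_nD$ is finite over $F$, so it has transcendence degree one over $k$.

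A punctual overring of $A$ is punctual over $A_0$, so it equals $A$. The other prime localizations of $A$ are regular, hence perinormal. Thus $A$ satisfies \cbp. Since $\dim A=3$, Theorem~\ref{thm:dcc} shows that $A$ is perinormal.

\smallskip
(1) Each localization of $D$ at a height one prime is a DVR dominated by a localization of $T$, so $t\in D\subseteq A_{\q_1}$. Let $Q$ be the prime of $T$ over $\q_1$. The class $\bar t\in T/Q$ then lies in $\kappa(\q_1)$. Suppose that the class of $t$ in the residue field of $T$ is transcendental over $k$. Then the local ring $T/Q$ contains the field $k(\bar t)$, over which $\kappa(\q_1)$ is algebraic. So all nonzero elements of $A/\q_1$ are units in $T/Q$. This is impossible, since $\m/\q_1\neq0$ and $T$ dominates $A$.

Taking $T=A$, we see that $A/\m$ is algebraic over $k$. On the other hand, $M_0D\cap A$ contains $I$, so it equals $\m$. Thus $A/\m$ embeds over $k$ in $D/M_0D=k(x)$. Hence $A=k+\m$.

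\smallskip
(2) Let $z$ be a root of the irreducible polynomial $Z^2+aZ+b\in K[Z]$, and put $C=A[x,z^{-1}]$. Then
\begin{equation}\label{eq:y}
y=-(ya)z^{-1}-(yb)z^{-2}\in\m C.
\end{equation}
If $\q\neq\m$, then $x,a,b\in A_\q$ and $z=-a-bz^{-1}$. So $C_{A\setminus\q}=A_\q[z][z^{-1}]$, which is flat over $A_\q$.

We claim that for each $n\geq1$ there is a prime $P_n$ of $C$ over $\q_n$ with $P_n+\m C\neq C$. Let $\Omega$ be an algebraic closure of $\kappa(\q_n)$, and let $W$ be a valuation ring of $\Omega$ that dominates $A/\q_n$. It contains $k$ and is not a field, so it has rank one and is completely integrally closed. The image of $I$ in $\Omega$ is a nonzero ideal of the image of $E$, and it is contained in $W$. Hence $W$ contains the image of $E$, and in particular that of $G$.

As $\Omega$ is algebraic over $F$, we have $F\nsubseteq W$, so $y$ is a nonunit of $W$. The center of $W$ on $G$ contains $M_n\cap G$, so it is not $\fo$. Therefore the image of $a$ or of $b$ is a unit of $W$. Both roots of $Z^2+aZ+b$ in $\Omega$ lie in $W$, so one of them, $\zeta$, is a unit of $W$. The homomorphism $A_{\q_n}[z][z^{-1}]\to\Omega$ with $z\mapsto\zeta$ sends $C$ into $W$, and $\m$ into the maximal ideal of $W$. Its kernel on $C$ is the required $P_n$.

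In particular $\m C\neq C$. Let $C^*$ be the localization of $C$ at $1+\m C$, and put
\[
B=k[x]+\m C^*.
\]
By \eqref{eq:y}, $\m C^*\cap k[x]=(y)$. By Lemma~\ref{lem:pullback}, $B$ is local with residue field $k'$, onto which $k[x]\subseteq B\cap K$ maps. It dominates $A=k+\m$ and has fraction field $K(z)$.

By the same lemma, the localization of $B$ at a nonmaximal prime is a localization of $C$ at a prime not containing $\m$. It is thus flat over $A$, so going-down holds below every nonmaximal prime of $B$. Each $P_n$ survives in $C^*$, and so gives a nonmaximal prime of $B$ over $\q_n$. Hence every nonmaximal prime of $A$ is contracted from $B$. So going-down holds below the maximal ideal as well.
\end{proof}

We can now assemble the layers.

\begin{thm}\label{thm:counter}
There is a countable local domain that satisfies \cb\ and \cc\ but is not perinormal.
\end{thm}

\begin{proof}
\textbf{Step 1: The layers.} Put $K_0=\Q$ and $L_0=\Q(\sqrt{-1})$. Given a quadratic extension $K_{n-1}\subseteq L_{n-1}$ of countable fields, define local domains $A_n\subseteq B_n$ as follows.
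\begin{itemize}
\item If $n$ is odd, they are the rings $A\subseteq B$ of Proposition~\ref{pr:odd}, for $k=K_{n-1}$ and $k'=L_{n-1}$.
\item If $n$ is even, $A_n$ is the ring of Proposition~\ref{pr:even} for $k=K_{n-1}$, and $B_n=L_{n-1}\otimes_{K_{n-1}}A_n$ is the corresponding ring over $L_{n-1}$.
\end{itemize}
Put $K_n=\Frac A_n$ and $L_n=\Frac B_n$. Then $K_n\subseteq L_n$ is again a quadratic extension of countable fields. In both cases $A_n$ is perinormal and not a field, and $B_n$ dominates $A_n$ and satisfies going-down over it. The residue map $\pi_n\colon B_n\to L_{n-1}$ is the identity on $K_{n-1}$, and $\pi_n(A_n)=K_{n-1}$.

\smallskip
\noindent\textbf{Step 2: The rings $R\subseteq S$.} Let $K=\bigcup_nK_n$. For $t\in K_m$, put $t_j=t$ for $j\geq m$. For $1\leq j\leq m$, put $t_{j-1}=\pi_j(t_j)$, provided that $t_j$ is defined and lies in $B_j$. This does not depend on the choice of $m$. For $n\geq0$, define subrings of $K$ by
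\[
S_n=\{t\mid t_n\text{ is defined}\},\qquad R_n=\{t\in S_n\mid t_j\in A_j\text{ for all }j>n\}.
\]
The rule $t\mapsto t_n$ gives homomorphisms $R_n\to K_n$ and $S_n\to L_n$. Call their kernels $\p_n$ and $\fP_n$. If $t\in S_n$ and $t_n\neq0$, then $t_j$ is a unit of $B_j$ for all $j>n$, so $t^{-1}\in S_n$. Hence $(S_n,\fP_n)$ is local, and likewise so is $(R_n,\p_n)$. By definition, $R_{n-1}$ is the preimage of $A_n$ in $R_n$, and $S_{n-1}$ is the preimage of $B_n$ in $S_n$.

Both homomorphisms are onto. For the first, note that $K_n\subseteq R_n$. If $n$ is even, then $B_{n+1}\cap K_{n+1}\subseteq S_n$ maps onto $L_n$ by Proposition~\ref{pr:odd}(2). If $n$ is odd, then $S_{n+1}\to L_{n+1}$ is onto, so $S_n$ maps onto $B_{n+1}$ and hence onto $L_n$.

Put $R=R_0$ and $S=S_0$. We have $R_{n-1}/\p_n=A_n$ and $R_n/\p_n=\Frac A_n$. So $R_n=(R_{n-1})_{\p_n}$, and by induction $R_n=R_{\p_n}$. In particular $\Frac R=K$. The primes $\p_0\supsetneq\p_1\supsetneq\cdots$ of $R$ have intersection zero, since each nonzero element of $K$ is a unit in some $R_n$. If $r\in R\setminus\p_n$, then $\p_n=r\p_n\subseteq rR$. So $\p_n$ is comparable with every ideal of $R$. Consequently, each nonzero prime $\q$ of $R$ satisfies
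\[
\p_n\subsetneq\q\subseteq\p_{n-1}
\]
for a unique $n\geq1$, and the primes between $\p_n$ and $\p_{n-1}$ form a copy of $\Spec A_n$. The same statements hold for $S$, $\fP_n$ and $B_n$, and $\fP_n\cap R=\p_n$.

\smallskip
\noindent\textbf{Step 3: $R$ is not perinormal.} Let $Q\in\Spec S$, and let $\p\subseteq Q\cap R$ be a nonzero prime of $R$. Say $\fP_n\subsetneq Q\subseteq\fP_{n-1}$. If $\p\supseteq\p_n$, then going-down for $A_n\subseteq B_n$ gives a prime inside $Q$ over $\p$. Otherwise $\p$ lies between $\p_j$ and $\p_{j-1}$ for some $j>n$. As $\Spec B_j\to\Spec A_j$ is onto, some prime inside $\fP_{j-1}\subseteq Q$ lies over $\p$.

Thus $S$ is a local going-down overring of $R$. It dominates $R$, and its residue field is $L_0\neq K_0$. So it is not a localization of $R$.

\smallskip
\noindent\textbf{Step 4: $R$ satisfies \cb.} Let $T$ be an isospectral overring of $R_\q$. We may assume $\q\neq0$, say $\p_n\subsetneq\q\subseteq\p_{n-1}$. For $j\geq n$, let $Q_j$ be the prime of $T$ over $\p_j$, and let $\tau_j\colon T\to\kappa(Q_j)$ be the natural map. We have $K_j\subseteq\kappa(Q_j)$, and $\tau_j(t)=t_j$ for $t\in T\cap R_j$. For $j>n$, the ring
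\[
T^{(j)}=T_{Q_{j-1}}/Q_jT_{Q_{j-1}}
\]
is an isospectral extension of $A_j$ with fraction field $\kappa(Q_j)$. It contains $\tau_j(T)$, and its residue map sends $\tau_j(t)$ to $\tau_{j-1}(t)$.

Let $t\in T$. We show by descending induction that $\tau_j(t)\in K_j$ for all $j>n$. This is clear for large $j$. Suppose that $j\geq n+2$ and $\tau_j(t)\in K_j$. If $j$ is even, then $\tau_j(t)\in T^{(j)}\cap K_j=A_j$ by Proposition~\ref{pr:even}, so $\tau_{j-1}(t)\in K_{j-1}$. If $j$ is odd, then $\tau_{j-1}(t)$ is algebraic over $K_{j-1}$ by Proposition~\ref{pr:odd}(1). It then lies in $K_{j-1}$ by Proposition~\ref{pr:even}, applied to $A_{j-1}\subseteq T^{(j-1)}$.

Hence $\kappa(Q_j)=K_j$ for $j>n$, so $T^{(j)}$ is an isospectral \emph{overring} of the perinormal domain $A_j$. Therefore $T^{(j)}=A_j$. So $\tau_j(T)\subseteq A_j$ for all $j>n$, and another descending induction gives $T\subseteq R_n$. Then $Q_n=\p_n$, and $T/\p_n\subseteq K_n$ is an isospectral overring of $R_\q/\p_n$. The latter is a localization of $A_n$, hence perinormal. So $T/\p_n=R_\q/\p_n$, and $T=R_\q$.

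Finally, $R$ has no primes of height one. So it satisfies \Rone, and \cc\ follows from \cb.
\end{proof}

\section{Questions}\label{sec:Q}
Two problems are left open by the results above.

\begin{question}
Is there an \emph{integrally closed} domain that satisfies \cb\ and is not perinormal?
\end{question}

\begin{question}
By Theorem~\ref{thm:poly}, if $R[X]$ is perinormal, then so is $R[X,Y]$. Does the converse hold for every domain $R$? It does when $R$ is Noetherian or integrally closed.
\end{question}

\end{document}
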